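\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\CC{\mathbb{C}}
\def\O{\Omega}
\def\A{\mathcal{A}}
\def\Xreg{X_{\mathrm{reg}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Hyperconvexity of Lipschitz domains in singular Stein spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an approximate form of Oka's lemma at singular points of a complex space. We deduce that a relatively compact pseudoconvex domain in a Stein space with arbitrary singularities has a bounded plurisubharmonic exhaustion function if its boundary is Lipschitz and transverse to the singular strata, or is $C^1$ and possibly tangent to them. For $C^3$ boundaries transverse to a Lipschitz stratification we also obtain a Diederich-Forn{\ae}ss exponent.
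\end{abstract}

\maketitle

\section{\bf Introduction}

Let $X$ be a reduced Stein space of pure dimension $n\ge2$, and let $\O\subset\subset X$ be open. After shrinking $X$, we regard it as an analytic subset of an open set in a Euclidean space. Put
$$\delta(x):=\operatorname{dist}(x,X\setminus\O),$$
with the coordinates scaled so that $\delta\le 1/e$. We call $\O$ {\it pseudoconvex} if it is locally Stein at each point of $\partial\O\cap\Xreg$. Nothing is required at singular boundary points. We call $\O$ {\it hyperconvex} if it carries a negative continuous plurisubharmonic function tending to $0$ at $\partial\O$.

When $X$ is a manifold, a little boundary regularity makes a pseudoconvex domain hyperconvex. For $C^2$ boundaries, Diederich and Forn{\ae}ss (\cite{DF}) found a defining function $\rho$ and $\beta>0$ such that $-(-\rho)^\beta$ is strictly plurisubharmonic. Hyperconvexity was proved for $C^1$ boundaries by Kerzman and Rosay (\cite{KR}) and for Lipschitz boundaries by Demailly (\cite{De87}). See \cite{Ha} and \cite{Ch} for refinements in $\CC^n$.

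Much less is known on singular spaces. Narasimhan (\cite{Na}) treated strongly pseudoconvex domains. Andreotti and Narasimhan (\cite{AN}) showed that locally Stein open sets are Stein when the singularities are isolated, and Col\c{t}oiu and Diederich (\cite{CD}) extended this to Riemann domains. V\^aj\^aitu (\cite{Va}) worked with local hyperconvexity as a hypothesis. We know of no general construction of a bounded exhaustion function near a weakly pseudoconvex boundary point in the singular locus.

\vspace{3mm}

Here we extend the theorems of Kerzman-Rosay and Demailly to arbitrary singularities. The following conditions refer to some local embedding $(X,p)\subset(\CC^N,0)$.

\begin{defn}\label{def bdry}
Let $p\in\partial\O$.
\begin{itemize}
\item[(L)] $\partial\O$ is {\it transversally Lipschitz} at $p$ if there are linear coordinates $(s,y)\in\CC\times\CC^{N-1}$ and a Lipschitz function $\varphi$ such that $\O=X\cap\{\re s+\varphi(\im s,y)<0\}$ near $p$, and $\partial/\partial s$ lies in every limit of tangent spaces $T_xX$ as $\Xreg\ni x\to p$.
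\item[(C)] $\partial\O$ is {\it of class $C^1$} at $p$ if $\O=X\cap\{\rho<0\}$ near $p$ for a $C^1$ function $\rho$ with
$$\liminf_{\Xreg\ni x\to p}\|d\rho|_{T_xX}\|>0 .$$
\end{itemize}
\end{defn}

At regular points these are the usual notions. By Whitney's condition (a), the last requirement in (L) holds whenever $\partial/\partial s$ is tangent to the Whitney stratum through $p$. Condition (C) involves no stratification, and it allows $\partial\O$ to contain singular strata (Remark \ref{rmk examples}).

The proofs on manifolds move the domain along a holomorphic vector field transverse to its boundary. On a singular space there may be no such field. On Whitney's hypersurface $z_1z_2(z_1+z_2)(z_1+z_3z_2)=0$, for example, every holomorphic vector field vanishes along the singular axis (\cite{Wh}). As in \cite{AN}, we use finite projections to $\CC^n$. A translation of $\CC^n$ lifts to a multivalued map of $X$, most of whose branches are useless. We suppress them by a penalty term, and the main point is that its coefficient can be taken arbitrarily small. This gives a substitute for Oka's lemma.

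\begin{thm}\label{thm Oka}
Let $\O$ be pseudoconvex, and suppose that {\rm (L)} or {\rm (C)} holds at $p\in\partial\O$. For every $\gamma>0$ there are a neighborhood $V$ of $p$, a number $\varepsilon_0>0$, and continuous plurisubharmonic functions $u_\varepsilon$ on $\O\cap V$, $0\le\varepsilon\le\varepsilon_0$, such that
$$(1-\gamma)\log\frac1{\max(\delta,\varepsilon)}\le u_\varepsilon\le(1+\gamma)\log\frac1{\max(\delta,\varepsilon)} .$$
\end{thm}

Patching these functions over all scales and all boundary points gives the main result.

\begin{thm}\label{thm main}
Let $\O$ be pseudoconvex, and suppose that {\rm (L)} or {\rm (C)} holds at each point of $\partial\O$. Then there are $\alpha,C>0$ and a continuous plurisubharmonic function $h$ on $\O$ with
$$C^{-1}\Big(\log\frac1\delta\Big)^{-\alpha}\le -h\le C\Big(\log\frac1\delta\Big)^{-\alpha}.$$
In particular $\O$ is hyperconvex, and hence Stein.
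\end{thm}

With more smoothness and a stronger form of transversality, a separate and shorter argument replaces the logarithm by a power. Lipschitz stratifications are meant in the sense of Mostowski (\cite{Mo}), who proved that every complex analytic germ has one.

\begin{thm}\label{thm DF}
Let $\O=X\cap\{\rho<0\}$ be pseudoconvex, where $\rho$ is of class $C^3$ in the ambient space. Suppose that near each point of $X\cap\{\rho=0\}$ the space $X$ has a Lipschitz stratification on whose strata $d\rho\ne0$. Then there are $B>0$ and $\beta\in(0,1)$ such that $-(-\rho e^{-B|x|^2})^\beta$ is strictly plurisubharmonic on $\O$.
\end{thm}

We do not know whether a power estimate holds under the hypotheses of Theorem \ref{thm main}.

\section{\bf Preliminaries}

Until the end of Section \ref{sec Oka} we work near a point $p=0$ at which (L) or (C) holds, with the following conventions.
\begin{itemize}
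\item[$\bullet$] $x=(s,y)$ and $x'=(s',y')$ : points of $\CC\times\CC^{N-1}$.
\item[$\bullet$] $\rho=\re s+\varphi(\im s,y)$ : a function with $\O=X\cap\{\rho<0\}$ near $0$.
\item[$\bullet$] $L$ : a fixed Lipschitz constant of $\varphi$.
\item[$\bullet$] $C$, and the constants implied in $\lesssim$ and $\approx$ : independent of the parameters $\kappa,\eta,\theta,A,K$ introduced below.
\item[$\bullet$] All points and radii are sufficiently small. How small may depend on those parameters.
\end{itemize}

\begin{lem}\label{lem normal}
The coordinates and $\varphi$ can be chosen so that the following holds. For every $\kappa\in(0,1/6]$ there are $\eta,\theta>0$ with $\eta\theta\le\kappa$ and a neighborhood of $0$ in which
\begin{itemize}
\item[(i)] $\varphi$ is $\eta$-Lipschitz in $y$;
\item[(ii)] each $T_xX$, $x\in\Xreg$, contains a vector $(1,\xi)$ with $|\xi|\le\theta$.
\end{itemize}
\end{lem}

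\begin{proof}
In case (L), take $\eta=L$; then $\theta$ can be made as small as we like. In case (C), choose $s$ so that $d\re s$ is the differential of the given defining function at $0$. The implicit function theorem gives $\varphi\in C^1$ with $d\varphi(0)=0$. Since $\|ds|_{T_xX}\|$ is bounded below near $0$, (ii) holds with a fixed $\theta$, while $\eta$ can be made as small as we like.
\end{proof}

The next lemma says that points of $X$ can be moved in the $s$-direction. Its proof follows Ekeland's variational method (\cite{Ek}).

\begin{lem}\label{lem move}
For $x\in X$ near $0$ and small $\tau\in\CC$, there is $x'\in X$ with $s'=s+\tau$ and $|y'-y|\le3\theta|\tau|$.
\end{lem}

\begin{proof}
Let $\tau\neq0$, and minimize
$$f(x')=|s'-s-\tau|+\frac1{2\theta}\big(|y'-y|^2+\theta^2|\tau|^2\big)^{1/2}$$
over the points of $X$ in a fixed small closed ball about $0$. Since $f(x)=3|\tau|/2$, a minimizer $x'$ lies inside the ball and satisfies $|y'-y|\le3\theta|\tau|$.

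Suppose that $s'\ne s+\tau$. Then $f$ is smooth near $x'$. The tangent cone of $X$ at $x'$ is a complex cone (\cite{Chi}), so the complex linear form $\ell=\partial f(x')$ vanishes on it. Thus $\ell(x''-x')=o(|x''-x'|)$ for $x''\in X$.

Choose a linear projection $\pi$ to $\CC^n$ with $|x''-x'|=O(|\pi(x''-x')|)$ on $X$ near $x'$. For some $c>0$ and all small $r$, there is a ball of radius $cr$, centered at distance $r$ from $\pi(x')$, which misses the branch locus. On it $\pi$ has a holomorphic section $\sigma$ with values in $\Xreg$, and $\ell(\sigma-x')=o(r)$. By Cauchy's estimate, $d(\ell\circ\sigma)=o(1)$ at the center. Since $\pi\circ\sigma$ is the identity, we get regular points $x_j\to x'$ with $\|\ell|_{T_{x_j}X}\|\to0$. But $|\ell(1,\xi)|\ge\frac12-\frac14$ whenever $|\xi|\le\theta$. This contradicts Lemma \ref{lem normal} (ii).
\end{proof}

For real $\tau>0$, the move in Lemma \ref{lem move} raises $\rho$ by at least $\tau-3\eta\theta\tau\ge\tau/2$. Hence, near $0$, the set $X\cap\{\rho>0\}$ is dense in $X\setminus\O$, and $\delta/|\rho|$ is bounded above and below on $\O$.

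We also need a Bernstein inequality for analytic families (compare \cite{FY}). Polydiscs are closed, their radii may be zero, and $2Q$ is the concentric polydisc with doubled radii.

\begin{lem}\label{lem doubling}
Let $P$ be holomorphic near a polydisc $E$. There is $C$ such that $\max_{2Q}|P|\le C\max_Q|P|$ for every polydisc $Q$ with $2Q\subset E$.
\end{lem}

\begin{proof}
Both maxima are subanalytic functions of the center $c$ and the radii $r$, which range over a compact set. If the lemma fails, the curve selection lemma (\cite{BM}) gives an analytic arc $(c(t),r(t))$, $t\ge0$, along which $\max_{2Q}|P|>0$ for $t>0$ and $\max_Q|P|/\max_{2Q}|P|\to0$ as $t\to0$. Write
$$P\big((c_i(t)+r_i(t)\zeta_i)_i\big)=t^jP_0(\zeta)+O(t^{j+1}),\qquad |\zeta_i|\le2,$$
with $P_0\not\equiv0$ holomorphic. Since $P_0$ does not vanish identically on the unit polydisc, the quotient has a positive limit. This is a contradiction.
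\end{proof}

\begin{lem}[S{\l}odkowski \cite{Sl}]\label{lem max}
Let $Y$ be a Riemann domain over $\CC^2$, and let $F\subset Y$ be closed with locally Stein complement. If $f$ is continuous and plurisubharmonic on $Y$ and $E\subset Y$ is compact, then $\sup_{F\cap E}f=\sup_{F\cap\partial E}f$.
\end{lem}

\begin{proof}
Otherwise let $\zeta:Y\to\CC^2$ be the projection. For small $c>0$, the function $f+c|\zeta|^2$ attains its maximum over $F\cap E$ at an interior point $q$ of $E$. Then $f+c|\zeta|^2-c|\zeta-\zeta(q)|^2$ is plurisubharmonic and has a strict local maximum on $F$ at $q$. By \cite{Sl}, this cannot happen on a closed set in $\CC^2$ with locally Stein complement.
\end{proof}

\section{\bf A counting function}

Adding a coordinate if necessary, we assume that $k:=N-n\ge1$. By Lemma \ref{lem normal} (ii), $X\cap\{s=0\}$ has pure dimension $n-1$. After a linear change of $y$, made once and for all, we may write $y=(z,w)\in\CC^{n-1}\times\CC^k$ so that $|w|\lesssim|z|$ on $X\cap\{s=0\}$ near $0$.

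Let $\A$ be the polydisc of $(n-1)\times k$ matrices with entries of modulus at most $\sigma_0$. If $\sigma_0$ is small, the maps
$$\pi_a(s,z,w)=(s,z-aw),\qquad a\in3\A,$$
are branched coverings of a common degree $m$ from a neighborhood of $0$ in $X$ onto a neighborhood of $0$ in $\CC^n$, with $\pi_a^{-1}(0)=\{0\}$. Fibers are always taken in $X$ and listed with multiplicity.

\begin{defn}
For $x=(s,z,w)\in\CC^N$ and $r>0$, let $w_1,\dots,w_m$ be the $w$-coordinates of the fiber over $\pi_a(x)$. Define
$$W(a,x,r):=\sum_{j=1}^m\log\max(|w_j-w|,r),\qquad M(x,r):=\max_{a\in\A}W(a,x,r).$$
\end{defn}

For small $x$ and $r\le R$, it is immediate that
\begin{equation}\label{eq M}
m\log r\le M(x,r)\le0,\qquad 0\le M(x,R)-M(x,r)\le m\log\frac Rr .
\end{equation}
The function $W$ can change abruptly when $x$ moves by less than $r$. Its maximum over the projections cannot.

\begin{prop}\label{prop M}
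If $|s'-s|\le r/\theta$ and $|y'-y|\le r$, then
$$|M(x',r)-M(x,r)|\le C.$$
\end{prop}

\begin{proof}
For a linear form $\ell$ on $\CC^k$, put
$$q_{a,\ell}(x)=(s,z-aw,\ell(w)),\qquad g_{a,\ell}(s,\zeta,\omega)=\prod_{j=1}^m\big(\omega-\ell(w_j)\big),$$
where the $w_j$ belong to the fiber of $\pi_a$ over $(s,\zeta)$. The function $g$ is holomorphic in all its variables, including $a$ and $\ell$. The divisor of $g_{a,\ell}$ is the direct image of $X$ under $q_{a,\ell}$.

\noindent{\bf Step 1.} We have
\begin{equation}\label{eq Mg}
e^{M(x,r)}\approx\max\big\{|g_{a,\ell}(q_{a,\ell}(x)+(0,0,\lambda))| : a\in\A,\ |\ell|=1,\ |\lambda|\le r\big\}.
\end{equation}
Indeed, the function on the right is $\prod_j|\lambda-\ell(w_j-w)|$. By Jensen's formula, its maximum in $\lambda$ is comparable to $\prod_j\max(|\ell(w_j-w)|,r)$. Moreover some unit form $\ell$ satisfies $|\ell(w_j-w)|\gtrsim|w_j-w|$ for all $j$. By Lemma \ref{lem doubling}, applied in the variables $(x,a,\ell,\lambda)$, formula \eqref{eq Mg} remains true with $2\A$ in place of $\A$.

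Now fix $a\in\A$ and $|\ell|=1$, and write $g=g_{a,\ell}$ and $q=q_{a,\ell}$. For $v\in\CC^{n+1}$, let $Q(v,r)$ be the polydisc about $v$ with radius $r/\theta$ in $s$ and radius $r$ in the other variables. Let $Q_0(v,r)$ be its slice through $v$ on which $s$ is constant. The constant in Lemma \ref{lem doubling} for $g$ is independent of $a$ and $\ell$, since these can be counted as variables with radius zero.

\noindent{\bf Step 2.} We claim that $\max_{Q_0(q(x),r)}|g|\lesssim e^{M(x,r)}$.

Let $b\in\CC^{n-1}$ with $|b_i|\le\sigma_0$, so that $a+b\ell\in2\A$. The map $q_{a+b\ell,\ell}$ is $q$ followed by the shear $(s,\zeta,\omega)\mapsto(s,\zeta-b\omega,\omega)$. Therefore $g(s,\zeta,\omega)$ and $g_{a+b\ell,\ell}(s,\zeta-b\omega,\omega)$ have the same divisor. Their quotient is holomorphic and zero-free in all variables. By compactness of the set of parameters, it is uniformly bounded above and below near $(s,\zeta,\omega)=0$. For $|\lambda|\le r$, Step 1 now gives
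$$|g(q(x)+\lambda(0,b,1))|\approx|g_{a+b\ell,\ell}(q_{a+b\ell,\ell}(x)+(0,0,\lambda))|\lesssim e^{M(x,r)}.$$
The points $q(x)+\lambda(0,b,1)$ fill a cone which contains a polydisc in the slice with radii $\approx r$. Applying Lemma \ref{lem doubling} a bounded number of times proves the claim.

\noindent{\bf Step 3.} We claim that $\max_{Q(v,r)}|g|\lesssim\max_{Q_0(v,r)}|g|$.

Let $|g|$ attain its maximum over $Q_0(v,r)$ at $v_1$. This maximum is positive, because $g$ is monic in $\omega$. By Lemma \ref{lem doubling} and Cauchy's estimate, $g$ has no zero in $Q_0(v_1,cr)$, for a constant $c>0$.

It follows that $g$ has no zero in $Q(v_1,c'r)$, for a smaller constant $c'>0$. For such a zero would be the image under $q$ of a point of $X$ near $0$. Lemma \ref{lem move} moves that point into the slice of $v_1$ and changes its $y$-coordinate by at most $3c'r$. This would produce a zero in $Q_0(v_1,cr)$.

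Let $S=\max_{Q(v_1,c'r)}|g|$. Then $\log(S/|g|)$ is nonnegative and pluriharmonic on $Q(v_1,c'r)$. By Lemma \ref{lem doubling}, it is at most $C$ at some point of $Q(v_1,c'r/2)$. Harnack's inequality gives $S\lesssim|g(v_1)|$, and Lemma \ref{lem doubling} gives $\max_{Q(v,r)}|g|\lesssim S$. The claim follows.

Finally, $q(x')+(0,0,\lambda)\in Q(q(x),Cr)$ for $|\lambda|\le r$. The three steps and Lemma \ref{lem doubling} give $e^{M(x',r)}\lesssim e^{M(x,r)}$. The opposite inequality follows by symmetry.
\end{proof}

\section{\bf Oka's lemma at a singular point}\label{sec Oka}

For $x\in\CC^N$ with $\rho(x)<0$, put
$$d(x):=\min\{|\tau|:\rho(s+\tau,y)\ge0\},\qquad r_x:=\theta d(x).$$
Then $|\rho|/(1+L)\le d\le|\rho|$. If $\rho(x')\ge0$, then $\rho(s'+\eta|y'-y|,y)\ge0$, so
\begin{equation}\label{eq d}
d(x)\le|s'-s|+\eta|y'-y|.
\end{equation}
The function $d$ is continuous, since it is $1$-Lipschitz in $s$ and $\eta$-Lipschitz in $y$.

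Let $G$ be the set of points $x$ in a small ball about $0$ in $\CC^N$ such that $\rho(x)<0$ and
$$|y_0-y|<4(1+L)r_x\quad\text{for some }(s,y_0)\in X.$$
By Lemma \ref{lem move}, $G$ is open. We shall construct a plurisubharmonic function on $G$.

Let $0<A\le1$ and $K\ge C_0:=10+4L$, and apply Lemma \ref{lem normal} with $\kappa=A/(6K)$. A {\it competitor} for $x\in G$ is a pair $(a,x')\in\A\times(X\setminus\O)$ such that, with $\tau:=s'-s$,
$$|\tau|\le3d(x),\qquad|y'-y|\le3Kr_x .$$
By \eqref{eq d}, every competitor satisfies
\begin{equation}\label{eq tau}
|\tau|\ge(1-A/2)\,d(x).
\end{equation}
Define its slope $\nu\in\CC^{n-1}$ by
$$\pi_a(x')=\pi_a(x)+\tau(1,\theta\nu).$$
Let $w_1=w',w_2,\dots,w_m$ be the $w$-coordinates of the fiber over $\pi_a(x')$. Put
\begin{align*}
\Psi(x,a,x')&:=\sum_{j=2}^m\log\max(|w_j-w|,\theta|\tau|)-(m+1)\log^+|\nu|,\\
\Phi(x,a,x')&:=-\log|\tau|+A\,\Psi(x,a,x').
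\end{align*}
The term $j=1$ is left out on purpose. Its absence penalizes competitors on distant sheets of $X$.

Let $U(x)$ be the maximum of $\Phi$ over all competitors for $x$. We compare it with
$$U_0(x):=-\log d(x)+A\big(M(x,r_x)-\log r_x\big).$$

\begin{lem}\label{lem bounds}
There is a constant $C_1$, independent of $A$ and $K$, such that every competitor satisfies
$$\Phi\le U_0(x)-\log\frac{|\tau|}{d(x)}-A\log^+\frac{|y'-y|}{r_x}+C_1A,$$
and some competitor satisfies $\Phi\ge U_0(x)-C_1A$.
\end{lem}

\begin{proof}
Put $r=\theta|\tau|$, so that $r_x/2\le r\le3r_x$. Let $R=r\max(|\nu|,1)$ and $\tilde x=(s',z+\theta\tau\nu,w)$. Then $\pi_a(\tilde x)=\pi_a(x')$, and
\begin{equation}\label{eq Psi}
\Psi=W(a,\tilde x,r)-\log\max(|w'-w|,r)-(m+1)\log\frac Rr .
\end{equation}
Proposition \ref{prop M} applies to $x$ and $\tilde x$ with radius $R$. Together with \eqref{eq M}, it gives
$$W(a,\tilde x,r)\le M(\tilde x,R)\le M(x,R)+C\le M(x,r_x)+m\log\frac Rr+C.$$
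Since $z'-z=\theta\tau\nu+a(w'-w)$, we have
$$\max(|y'-y|,r_x)\lesssim\frac Rr\max(|w'-w|,r).$$
Hence $\Psi\le M(x,r_x)-\log\max(|y'-y|,r_x)+C$, which is the upper bound.

For the lower bound, choose $\tau_1$ with $|\tau_1|=d(x)$ and $\rho(s+\tau_1,y)\ge0$. Put $\tau=\tau_1+C_0\eta r_x$. Then $|\tau|\le(1+A)d(x)$, because $C_0\eta\theta\le A$. The definition of $G$ and Lemma \ref{lem move} provide $x'\in X$ with $s'=s+\tau$ and
$$|y'-y|\le4(1+L)r_x+6r_x=C_0r_x .$$
It satisfies $\rho(x')\ge\rho(s+\tau_1,y)+C_0\eta r_x-\eta|y'-y|\ge0$.

Choose $a\in\A$ with $W(a,x',r_x)=M(x',r_x)$. Then $(a,x')$ is a competitor with $|w'-w|\lesssim r_x$ and $|\nu|\lesssim1$. By Proposition \ref{prop M} and \eqref{eq M},
$$W(a,\tilde x,r)\ge W(a,x',r_x)-C\ge M(x,r_x)-C.$$
So \eqref{eq Psi} gives $\Psi\ge M(x,r_x)-\log r_x-C$. As $\log|\tau|\le\log d(x)+A$, the lower bound follows.
\end{proof}

From now on we take
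$$K=\max(C_0,e^{2C_1+2}),\qquad A\le\frac{\log2}{2C_1+1}.$$
By \eqref{eq tau}, $-\log(|\tau|/d(x))\le A$. Therefore Lemma \ref{lem bounds} yields
\begin{equation}\label{eq U}
|U-U_0|\le(C_1+1)A,
\end{equation}
and it shows that competitors near the cutoffs are not optimal:
\begin{equation}\label{eq gap}
\Phi\le U(x)-A\qquad\text{if } |\tau|\ge2d(x)\ \text{ or }\ |y'-y|\ge Kr_x .
\end{equation}

\begin{prop}\label{prop psh}
If $\O$ is pseudoconvex, then $U$ is continuous and plurisubharmonic on $G$.
\end{prop}

\begin{proof}
Fix $x_0=(s_0,y_0)\in G$. Let $\Sigma$ be the compact set of $x'\in X\setminus\O$ with
\begin{equation}\label{eq Sigma}
|s'-s_0|\le\tfrac52d(x_0),\qquad|y'-y_0|\le2Kr_{x_0}.
\end{equation}
For $x$ near $x_0$, every pair in $\A\times\Sigma$ is a competitor. By \eqref{eq gap}, we have $U(x)=\max_{\A\times\Sigma}\Phi$, and $\Phi\le U(x)-A$ whenever equality holds in one of the inequalities \eqref{eq Sigma}. Since $\Phi$ is continuous, so is $U$.

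Let $x(\lambda)=x_0+\lambda v$, $|\lambda|\le1$, be a disc so small that the preceding statements hold on it and $|U(x(\lambda))-U(x_0)|<A/4$. Let $H$ be a harmonic polynomial with $U(x(\lambda))\le H(\lambda)$ for $|\lambda|=1$. It suffices to prove that $U(x_0)\le H(0)$. Suppose the contrary. The minimum principle gives $H\ge U(x_0)-A/4$ on the whole disc, so
\begin{equation}\label{eq UH}
U(x(\lambda))-H(\lambda)\le A/2\qquad(|\lambda|\le1).
\end{equation}

Take a maximizing competitor $(a,x_0')$ for $x_0$. Choose a holomorphic function $\Delta\not\equiv0$ near $0\in\CC^n$, with $|\Delta|\le1$, which vanishes on the branch locus of $\pi_a$ and on the image of the singular locus. Since $X\cap\{\rho>0\}$ is dense in $X\setminus\O$, there is $x_1'\in\Sigma$ near $x_0'$ with
$$\Delta(\pi_a(x_1'))\ne0,\qquad\Phi(x_0,a,x_1')>H(0).$$
Let $\nu$ be the slope of $(a,x'_1)$ at $x_0$. Keeping $a$ and $\nu$ fixed, consider
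$$Y=\{(\lambda,\tau,x') : \tau\ne0,\ x'\in X,\ \pi_a(x')=\pi_a(x(\lambda))+\tau(1,\theta\nu),\ \Delta(\pi_a(x'))\ne0\}.$$
This is an unramified covering of an open set in the $(\lambda,\tau)$-space, and $x'$ maps it holomorphically into $\Xreg$. As $\O$ is pseudoconvex, the closed set $F=Y\cap\{x'\notin\O\}$ has locally Stein complement.

On $Y$, the functions $w_2,\dots,w_m$ are locally holomorphic, $\log|\tau|$ is pluriharmonic, and $\nu$ is constant. So for $c>0$,
$$f=\Phi(x(\lambda),a,x')-H(\lambda)+c\log|\Delta(\pi_a(x'))|$$
is continuous and plurisubharmonic. Choose $c$ so small that $f>0$ at the point of $F$ given by $\lambda=0$ and $x'=x_1'$.

Let $E\subset Y$ be the compact set defined by \eqref{eq Sigma} and
$$|\lambda|\le1,\qquad|\tau|\ge d(x_0)/4,\qquad|\Delta(\pi_a(x'))|\ge c',$$
with $c'>0$ small. We check that $f\le0$ on $F\cap\partial E$.
\begin{itemize}
\item[$\bullet$] Where $|\lambda|=1$, we have $\Phi\le U\le H$.
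\item[$\bullet$] Where equality holds in \eqref{eq Sigma}, we have $\Phi-H\le-A/2$, by \eqref{eq gap} and \eqref{eq UH}.
\item[$\bullet$] Where $|\Delta|=c'$, we have $f\le A/2+c\log c'<0$.
\item[$\bullet$] The equality $|\tau|=d(x_0)/4$ does not occur on $F\cap E$, by \eqref{eq tau}.
\end{itemize}
Since $f$ is positive at a point of $F\cap E$, this contradicts Lemma \ref{lem max}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm Oka}]
Take also $A\le\gamma/(2m)$. By \eqref{eq M} and \eqref{eq U},
$$|U+\log d|\le\frac\gamma2\log\frac1{\theta d}+(C_1+1)A\qquad\text{on }G.$$
Let $x=(s,y)\in\O$ be near $0$, and let $\varepsilon\ge0$ be small. Then
$$\frac{|\rho(x)|+\varepsilon}{1+L}\le d(s-\varepsilon,y)\le|\rho(x)|+\varepsilon .$$
By Lemma \ref{lem move}, $X$ contains a point $(s-\varepsilon,y_0)$ with $|y_0-y|\le3\theta\varepsilon$. Hence $(s-\varepsilon,y)\in G$. Define
$$u_\varepsilon(s,y):=U(s-\varepsilon,y).$$
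This function is continuous and plurisubharmonic by Proposition \ref{prop psh}. Since $|\rho|$ is comparable to $\delta$, it differs from $-\log\max(\delta,\varepsilon)$ by at most $-\frac\gamma2\log\max(\delta,\varepsilon)$ plus a constant. Shrinking $V$ and $\varepsilon_0$ absorbs the constant.
\end{proof}

\section{\bf Bounded exhaustion functions}

We pass from Theorem \ref{thm Oka} to a bounded function by an iteration over scales, in the spirit of \cite{De87} and \cite{Ch}.

\begin{lem}\label{lem stair}
Let $D\subset X$ be open and $S:D\to[0,\infty)$ continuous. Suppose that $v_0,v_1,\dots$ are continuous plurisubharmonic functions on $D$ with
$$v_j\le-\tfrac1{12}\ \text{on }D,\qquad v_j<-\tfrac12\ \text{on }\{S\le j\},\qquad v_j\ge-\tfrac14\ \text{on }\{S\ge j+1\}.$$
Then there is a continuous plurisubharmonic function $h$ on $D$ with
$$\tfrac1{12}2^{-S}\le-h\le2^{-S}.$$
\end{lem}

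\begin{proof}
Let $h(x)$ be the maximum of $-1/2$ and the numbers $2^{-j}v_j(x)$ with $0\le j\le S(x)$. On $\{S=j\}$, $j\ge1$, we have
$$2^{-j}v_j<-2^{-j-1}\le2^{-(j-1)}v_{j-1}.$$
So the $j$-th term does not affect the maximum near the level at which it enters. Thus $h$ is locally a maximum of finitely many continuous plurisubharmonic functions. If $j\le S<j+1$, then $-2^{-j-1}\le h\le-2^{-j}/12$, which gives the bounds.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm main}]
Put $t=\log(1/\delta)\ge1$.

We first work near a point $p\in\partial\O$. Apply Theorem \ref{thm Oka} with $\gamma=1/12$. Take $T_0\ge1$ with $e^{-T_0}\le\varepsilon_0$, and shrink $V$ so that $t\ge T_0$ on $\O\cap V$. Put
$$S=\log_2\frac t{T_0},\qquad T_j=2^{j+1}T_0,\qquad v_j=\frac{u_{\exp(-T_j)}}{T_j}-\frac76 .$$
Since $u_{\exp(-T_j)}$ lies between $\frac{11}{12}\min(t,T_j)$ and $\frac{13}{12}\min(t,T_j)$, Lemma \ref{lem stair} applies. It gives a continuous plurisubharmonic function on $\O\cap V$ comparable to $-1/t$.

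Next we patch, by the method of Richberg (\cite{Ri}) as used in \cite{KR} and \cite{De87}. Cover $\overline\O$ by finitely many open sets $V_i'\subset\subset V_i$, with continuous plurisubharmonic functions $h_i$ on $\O\cap V_i$ comparable to $-1/t$. On a set $V_i\subset\subset\O$ we take $h_i=-1$. For $T\ge0$, the functions $f_{i,T}=-\log(e^{-T}-h_i)$ are plurisubharmonic, and
$$|f_{i,T}-\min(\log t,T)|\le C_2$$
with $C_2$ independent of $T$.

Choose smooth functions $\chi_i\le0$ on the ambient space, equal to $0$ on $V_i'$ and to $-2C_2-1$ on the part of $X$ outside a compact subset of $V_i$. Define
$$f_T(x)=\max_{i:\,x\in V_i}\big(f_{i,T}(x)+\chi_i(x)\big)+C_3|x|^2 ,$$
where $C_3$ is so large that each $\chi_i+C_3|x|^2$ is plurisubharmonic near $\overline\O$. The $i$-th term is not the largest near $\partial V_i$. So $f_T$ is continuous and plurisubharmonic on $\O$, and $|f_T-\min(\log t,T)|\le C_4$ with $C_4>0$ independent of $T$.

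Put $B=24C_4$, and apply Lemma \ref{lem stair} on $\O$ with
$$S=\frac{\log t}B,\qquad v_j=\frac{f_{(j+1)B}-(j+1)B}B-\frac16 .$$
The resulting function $h$ is comparable to $-t^{-\alpha}$, where $\alpha=(\log2)/B$. Finally, $|x|^2-1/h$ is a continuous strictly plurisubharmonic exhaustion function. Hence $\O$ is Stein by Narasimhan's theorem (\cite{Na}).
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm DF}]
We use the following property of Lipschitz stratifications (\cite{Mo}, \cite{Pa}). A vector tangent to a stratum extends locally to a Lipschitz vector field on $X$ tangent to all strata, and the flow of this field preserves the strata.

Thus near each boundary point there is such a field $Z$ with $Z\rho=1$. By Gronwall's inequality, its flow $\phi_t$ satisfies
\begin{equation}\label{eq flow}
|\phi_t(x)-\phi_t(\tilde x)-(x-\tilde x)|\le C|t||x-\tilde x|
\end{equation}
for small $t$.

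Let $x\in\O$ be a nearby point of an open stratum, and let $v\in T_xX$ be a unit vector. Put $t=|\rho(x)|$. Then $x'=\phi_t(x)$ lies in $\partial\O\cap\Xreg$. Apply \eqref{eq flow} along a curve in $X$ through $x$ with velocity $v$, and take a limit of difference quotients. This gives $v'\in T_{x'}X$ with $|v'-v|\le C|\rho(x)|$. Subtracting a complex multiple of $Z(x')$, we obtain $v''\in T_{x'}X$ with
$$\partial\rho(x')(v'')=0,\qquad|v''-v|\le C\big(|\partial\rho(x)(v)|+|\rho(x)|\big).$$
By pseudoconvexity, the Levi form $\mathcal L_\rho$ is nonnegative on $v''$ at $x'$. As $\rho$ is of class $C^3$, it follows that
\begin{equation}\label{eq Levi}
\mathcal L_\rho(v)\ge-C\big(|\partial\rho(v)|+|\rho|\big)\qquad\text{at }x.
\end{equation}
The open strata are dense, and \eqref{eq Levi} is trivial on compact subsets of $\O$. So, after enlarging $C$, it holds on all of $\O\cap\Xreg$.

The rest is the computation of \cite{DF}. Put $B=1+C+C^2/2$, $\psi=-\log(-\rho)+B|x|^2$ and $P=|\partial\rho(v)|/|\rho|$. With $R=\max_{\overline\O}|x|$, we have
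$$\mathcal L_\psi(v)\ge P^2-CP-C+B\ge\tfrac12P^2+1,\qquad|\partial\psi(v)|^2\le2P^2+2B^2R^2 .$$
For $\beta\le\frac14\min(1,B^{-2}R^{-2})$ this gives
$$\mathcal L_{-e^{-\beta\psi}}(v)=\beta e^{-\beta\psi}\big(\mathcal L_\psi(v)-\beta|\partial\psi(v)|^2\big)\ge\tfrac12\beta e^{-\beta\psi}.$$
A continuous function which is plurisubharmonic on the regular part of a complex space is plurisubharmonic (\cite{De85}, building on \cite{FN}). Apply this locally to $-e^{-\beta\psi}-c|x|^2$ with small $c>0$. We conclude that $-e^{-\beta\psi}=-(-\rho e^{-B|x|^2})^\beta$ is strictly plurisubharmonic on $\O$.
\end{proof}

\begin{rmk}\label{rmk examples}
Let $X=\{x_1^2+x_2^2+x_3^2=0\}\subset\CC^4$. The conormal vectors of $\Xreg$ are multiples of isotropic vectors $(x_1,x_2,x_3,0)$, so their directions stay away from that of $dx_1$. Hence every $C^1$ function with $\rho(0)=0$ and $d\rho(0)=d\re x_1$ satisfies (C) at $0$. The hypersurface $\{\rho=0\}$ may contain the singular $x_4$-axis. Thus Theorem \ref{thm main} covers boundaries which are not transverse to any stratification.

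The lower bound in (C) cannot simply be omitted. If $0$ is an isolated singular point of $X$ and $r$ is small, then $\rho=|x|^2(|x|^2-r^2)$ defines the pseudoconvex set $X\cap\{0<|x|<r\}$, and $d\rho\ne0$ at all its regular boundary points. By the maximum principle, this set is not hyperconvex.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{AN} A. Andreotti and R. Narasimhan, {\it Oka's Heftungslemma and the Levi problem for complex spaces}, Trans. Amer. Math. Soc. {\bf 111} (1964), 345--366.

\bibitem{BM} E. Bierstone and P. D. Milman, {\it Semianalytic and subanalytic sets}, Publ. Math. IH\'ES {\bf 67} (1988), 5--42.

\bibitem{Ch} B.-Y. Chen, {\it Every bounded pseudoconvex domain with H\"older boundary is hyperconvex}, Bull. Lond. Math. Soc. {\bf 53} (2021), 1009--1015.

\bibitem{Chi} E. M. Chirka, {\it Complex analytic sets}, Kluwer, 1989.

\bibitem{CD} M. Col\c{t}oiu and K. Diederich, {\it The Levi problem for Riemann domains over Stein spaces with isolated singularities}, Math. Ann. {\bf 338} (2007), 283--289.

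\bibitem{De85} J.-P. Demailly, {\it Mesures de Monge-Amp\`ere et caract\'erisation g\'eom\'etrique des vari\'et\'es alg\'ebriques affines}, M\'em. Soc. Math. France {\bf 19} (1985).

\bibitem{De87} J.-P. Demailly, {\it Mesures de Monge-Amp\`ere et mesures pluriharmoniques}, Math. Z. {\bf 194} (1987), 519--564.

\bibitem{DF} K. Diederich and J. E. Forn{\ae}ss, {\it Pseudoconvex domains: bounded strictly plurisubharmonic exhaustion functions}, Invent. Math. {\bf 39} (1977), 129--141.

\bibitem{Ek} I. Ekeland, {\it On the variational principle}, J. Math. Anal. Appl. {\bf 47} (1974), 324--353.

\bibitem{FN} J. E. Forn{\ae}ss and R. Narasimhan, {\it The Levi problem on complex spaces with singularities}, Math. Ann. {\bf 248} (1980), 47--72.

\bibitem{FY} J.-P. Fran\c{c}oise and Y. Yomdin, {\it Bernstein inequalities and applications to analytic geometry and differential equations}, J. Funct. Anal. {\bf 146} (1997), 185--205.

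\bibitem{Ha} P. S. Harrington, {\it The order of plurisubharmonicity on pseudoconvex domains with Lipschitz boundaries}, Math. Res. Lett. {\bf 15} (2008), 485--490.

\bibitem{KR} N. Kerzman and J.-P. Rosay, {\it Fonctions plurisousharmoniques d'exhaustion born\'ees et domaines taut}, Math. Ann. {\bf 257} (1981), 171--184.

\bibitem{Mo} T. Mostowski, {\it Lipschitz equisingularity}, Dissertationes Math. {\bf 243} (1985).

\bibitem{Na} R. Narasimhan, {\it The Levi problem for complex spaces II}, Math. Ann. {\bf 146} (1962), 195--216.

\bibitem{Pa} A. Parusi\'nski, {\it Lipschitz stratification of subanalytic sets}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 27} (1994), 661--696.

\bibitem{Ri} R. Richberg, {\it Stetige streng pseudokonvexe Funktionen}, Math. Ann. {\bf 175} (1968), 257--286.

\bibitem{Sl} Z. S{\l}odkowski, {\it Local maximum property and $q$-plurisubharmonic functions in uniform algebras}, J. Math. Anal. Appl. {\bf 115} (1986), 105--130.

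\bibitem{Va} V. V\^aj\^aitu, {\it On locally hyperconvex morphisms}, C. R. Acad. Sci. Paris S\'er. I Math. {\bf 322} (1996), 823--828.

\bibitem{Wh} H. Whitney, {\it Local properties of analytic varieties}, in Differential and Combinatorial Topology, Princeton Univ. Press, 1965, 205--244.

\end{thebibliography}

\end{document}
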